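\documentclass[11pt]{article}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{assu}{Assumption}

\newcommand{\bX}{\mathbf{X}}
\newcommand{\bhX}{\hat{\mathbf{X}}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\DeclareMathOperator{\sign}{sign}

\title{A Short Proof That the Lasso Is Well Tempered}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
As the regularization value varies, the solution of the Lasso traces a
piecewise linear path, which may have exponentially many segments. Li and
Singer showed that Gaussian noise of variance $\sigma^2/n$ in the entries of
the $n\times d$ data matrix brings this number down to
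$O\big(n^{1.1}(d/\delta\sigma)^6\big)$ with probability $1-\delta$.

We give a short, self-contained proof of their theorem. It combines one
inequality, read off the optimality conditions, with the fact that a Gaussian
has bounded density. The proof also gives a stronger result: the
\emph{expected} number of segments is
$O\big(\frac{d\sqrt n}{\sigma}\log\frac{2n}{\sigma}\big)$.
\end{abstract}

\section{Introduction}

The Lasso~\cite{tibshirani} fits a sparse linear model by adding a $1$-norm
penalty to the squared error. The right weight for the penalty is seldom known
in advance, so one often computes the solutions for all weights at once. These
solutions form a piecewise linear path, and homotopy
methods~\cite{osborne,efron} take one step per segment. On real data the
segments are few~\cite{rosset}. Mairal and Yu~\cite{mairal}, however,
constructed problems with $d$ variables and $(3^d+1)/2$ segments.

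Smoothed analysis~\cite{spielman} explains such discrepancies by letting an
adversary choose the input and then perturbing it at random. Li and
Singer~\cite{li} proved that in this model the Lasso path has polynomially
many segments with high probability. We give a simpler proof of their theorem,
which yields the following sharper statement.

\begin{center}
\fbox{\parbox{0.86\textwidth}{
Fix a target vector and an $n\times d$ matrix of norm at most one, with
$n\ge d$. Add independent Gaussian noise of variance $\sigma^2/n\le 1/n$ to
the entries of the matrix. Then the expected number of segments of the exact
Lasso path is at most $d\sqrt n/\sigma$ times a logarithmic factor.}}
\end{center}

Li and Singer cut the range of the penalty into short intervals. If one
interval holds many segments, then a whole set of coordinates is nearly zero
there. They delete the corresponding columns, show that the solution barely
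moves, and use the independence of the new residual from the deleted columns.
This calls for singular value estimates, two perturbation lemmas, a union
bound over sets, and a choice of the set size. We keep their idea of deleting
columns. We delete only one, at a point where its coefficient is exactly zero,
so the solution does not move at all.

The closest earlier work is that of Sharma~\cite[Theorem~5.9]{sharma}, who
bounds the expected number of segments under Gaussian perturbation, with rate
$nd^{5/2}\sigma^{-2}$ in the model stated there. His proof conditions on
independent columns, applies a Gaussian zero-crossing identity, and uses
small-ball estimates for two-column distances. Counting zeros one column at a
time and using such distances are therefore not new here. Our proof differs in
two ways. First, it needs no crossing identity: it never differentiates the
path, computes no conditional Gaussian law, and does not need variables to
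enter one at a time. Second, the distances appear only under a logarithm, so
the crudest estimate of them suffices. (This comparison rests on the account
in Section~5.1.1 of~\cite{sharma}. We have not seen its Appendix~J.3, which
contains the details.)

The observation behind our proof is that the residual moves slowly
\emph{relative to its own length}, and this length is also the scale of the
noise in its correlation with a deleted column. The two cancel. The
ingredients we use to exploit this are familiar. The variational
inequality~\eqref{eq:key} comes from safe screening rules for the
Lasso~\cite{wang,liu}. Counting zeros by the measure of the set where a
function is small goes back to Kac~\cite{kac}. Controlling coefficients by the
distance from a column to the span of other columns is standard for random
matrices~\cite{sankar}, and is also used in~\cite{li}. Everything we need is
proved below.

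\section{Preliminaries}\label{sec:prelim}

We write $\bX_i$ for the $i$'th column of $\bX\in\R^{n\times d}$,
$\|\cdot\|$ for the Euclidean norm of a vector, and $\log$ for the natural
logarithm. The function $\sign$ acts coordinate-wise, with $\sign(0)=0$. For
$\bX$ of full column rank, a fixed $y\in\R^n$, and $\lambda>0$, the Lasso
solution and its residual are
\begin{equation}\label{eq:lasso}
  w[\lambda]=\arg\min_{w\in\R^d}\ \tfrac12\|y-\bX w\|^2+\lambda\|w\|_1 ,
  \qquad r[\lambda]=y-\bX w[\lambda] .
\end{equation}
The minimizer is unique by strict convexity. It is characterized by the
subgradient conditions
\begin{equation}\label{eq:kkt}
  |\ip{\bX_i}{r[\lambda]}|\le\lambda \ \text{ for all } i ,
  \qquad
  \ip{\bX_i}{r[\lambda]}=\lambda\sign(w_i[\lambda])
  \ \text{ if } w_i[\lambda]\ne0 .
\end{equation}
Scaling $y$ only rescales $w$ and $\lambda$, and $y=0$ is trivial, so we take
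$\|y\|=1$. Comparing with $w=0$ in~\eqref{eq:lasso} gives
$\|r[\lambda]\|\le1$.

Let $\cP$ be the path $\lambda\mapsto w[\lambda]$. A \emph{kink} is a value
$\mu>0$ in no neighborhood of which the path is affine. The number $|\cP|$ of
linear segments is one more than the number of kinks. The next lemma is well
known~\cite{mairal}.

\begin{lem}[Kinks]\label{lem:kink}
The path is continuous and $|\cP|\le3^d$. At every kink $\mu$ there is an
index $j$ with $w_j[\mu]=0$ and $|\ip{\bX_j}{r[\mu]}|=\mu$.
\end{lem}

\begin{proof}
We have $\|w[\lambda]\|_1\le1/(2\lambda)$, and limits of minimizers are
minimizers, so continuity follows from uniqueness. For a fixed sign vector,
the conditions~\eqref{eq:kkt} are linear equations and inequalities in
$(w,\lambda)$. Hence each of the $3^d$ sign vectors occurs on a (possibly
empty) interval, on which the path is affine. Finally, suppose that every $j$
has $w_j[\mu]\ne0$ or $|\ip{\bX_j}{r[\mu]}|<\mu$. These conditions persist
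near $\mu$, so by~\eqref{eq:kkt} the sign vector is constant near $\mu$, and
$\mu$ is not a kink.
\end{proof}

The random model is that of~\cite{li}.

\begin{assu}[Smoothness]\label{ass}
We have $n\ge d$ and $\bX=\bhX+\bG$, where $\bhX$ is fixed and has spectral
norm at most $1$. The entries of $\bG$ are independent $\mathcal N(0,\tau^2)$
variables, with $\tau=\sigma/\sqrt n$ and $\sigma\in(0,1]$.
\end{assu}

We make this assumption from now on. It implies that $\bX$ has full column
rank almost surely. Let $\cB$ be the event that $\|\bX_i\|\le4$ for all $i$.

\begin{lem}[Gaussian columns]\label{lem:gauss}
We have $\Pr[\neg\cB]\le3^{-d}$. For all $i$, all fixed $z\ne0$, all
$t\in\R$, and all $\epsilon>0$,
\begin{equation}\label{eq:ball}
  \Pr\big[\,|\ip{\bX_i}{z}-t|\le\epsilon\|z\|\,\big]\le\epsilon/\tau .
\end{equation}
\end{lem}

\begin{proof}
If $\|\bX_i\|>4$, then $\|\bG_i\|^2/\tau^2>9n$. Since
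$\E\exp(\|\bG_i\|^2/4\tau^2)=2^{n/2}$, this has probability at most
$(\sqrt2\,e^{-9/4})^n\le6^{-d}$, and $d\,6^{-d}\le3^{-d}$.
For~\eqref{eq:ball}, note that $\ip{\bX_i}{z}/\|z\|$ is Gaussian with variance
$\tau^2$, so its density is at most $1/(2\tau)$.
\end{proof}

Our goal is the main theorem of~\cite{li}, which we obtain with an explicit
constant.

\begin{thm}[Smoothed complexity of the Lasso]\label{thm:main}
Under Assumption~\ref{ass}, for every $\delta\in(0,1)$, with probability at
least $1-\delta$,
\[
  |\cP|\le212\;n^{1.1}\Big(\frac{d}{\delta\sigma}\Big)^6 .
\]
\end{thm}

\section{Main Lemmas}

We attach two objects to each column $j$.

\begin{defn}[Slack]
Let $v^{(j)}[\lambda]$ be the minimizer in~\eqref{eq:lasso} subject to
$w_j=0$, and let $z^{(j)}[\lambda]=y-\bX v^{(j)}[\lambda]$. The \emph{slack}
of column $j$ is
\[
  f_j(\lambda)=\lambda-\big|\ip{\bX_j}{z^{(j)}[\lambda]}\big| ,
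\]
and $N_j$ is the number of zeros of $f_j$ in $(0,4]$.
\end{defn}

This is the Lasso with column $j$ deleted. Thus $z^{(j)}[\lambda]$ does not
depend on $\bX_j$, it is continuous in $\lambda$, and it
satisfies~\eqref{eq:kkt} for $i\ne j$.

\begin{defn}[Column distances]
For $i\ne j$, let $h_{ij}$ be the distance from $\bX_i$ to the span of $y$ and
the columns $\bX_k$ with $k\notin\{i,j\}$. Put
\[
  M_j=1+4\sum_{i\ne j}\frac1{h_{ij}} ,
  \qquad
  L_j(\lambda)=\min\Big\{\frac8\lambda,\;M_j^2\Big\} .
\]
\end{defn}

These quantities do not depend on $\bX_j$ either. If $c\in\R^d$ has $c_j=0$
and $t\in\R$, then $|c_i|\,h_{ij}\le\|ty-\bX c\|$ by the definition of
$h_{ij}$. Whenever $M_j<\infty$, summing over $i\ne j$ gives
\begin{equation}\label{eq:coef}
  4\|c\|_1\le(M_j-1)\,\|ty-\bX c\| .
\end{equation}
In particular $z^{(j)}[\lambda]\ne0$, since otherwise~\eqref{eq:coef} would
force $v^{(j)}[\lambda]=0$ and hence $y=0$.

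Theorem~\ref{thm:main} follows from the next theorem by Markov's inequality.

\begin{thm}[Expected complexity]\label{thm:exp}
Under Assumption~\ref{ass},
\[
  \E|\cP|\le36\,\frac{d\sqrt n}{\sigma}\,
  \log\frac{16\,d^2\sqrt n}{\sigma} .
\]
\end{thm}

Its proof consists of three lemmas, the first of which is deterministic.

\begin{lem}[Relative Lipschitzness]\label{lem:lip}
Suppose that $\cB$ holds and $M_j<\infty$. Then for all
$\lambda,\mu\in(0,4]$,
\[
  |f_j(\mu)-f_j(\lambda)|\le
  |\mu-\lambda|\;L_j(\lambda)\,\big\|z^{(j)}[\lambda]\big\| .
\]
\end{lem}

\begin{lem}[Distances]\label{lem:dist}
$\E\log M_j\le\log(16d^2/\tau)$. In particular, $M_j<\infty$ almost surely.
\end{lem}

\begin{lem}[Zeros]\label{lem:count}
$\E[N_j\mathbf 1_{\cB}]\le(8+32\,\E\log M_j)/\tau$.
\end{lem}

We prove them in Sections~\ref{sec:lip}, \ref{sec:dist}, and~\ref{sec:count},
and combine them in Section~\ref{sec:proof}.

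\section{Proof sketch}

Every kink is a zero of some slack $f_j$. We freeze all columns but $\bX_j$
and count the zeros of $f_j$.

\subsection*{Why are zeros rare?}
A zero within distance $\eta$ of $\lambda$ forces
$|f_j(\lambda)|\le\eta L_j(\lambda)\|z^{(j)}[\lambda]\|$.
By~\eqref{eq:ball} this has probability at most $2\eta L_j(\lambda)/\tau$,
however short the residual is. So the expected density of zeros is
$O(1/(\lambda\tau))$.

\subsection*{What happens as $\lambda$ tends to zero?}
The integral of $1/\lambda$ diverges, but only logarithmically. Any finite cap
on the density stops the divergence, and the cap $M_j^2$ costs just a factor
$\log M_j$.

\section{Bounding the slope of $f_j$}\label{sec:lip}

\begin{proof}[Proof of Lemma~\ref{lem:lip}]
We drop the index $j$ from $v$, $z$, $f$, and $M$. Put $c=v[\lambda]-v[\mu]$
and $\Delta=z[\mu]-z[\lambda]=\bX c$. Since $\|\bX_j\|\le4$,
\begin{equation}\label{eq:triangle}
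  |f(\mu)-f(\lambda)|\le|\mu-\lambda|+4\|\Delta\| .
\end{equation}
By~\eqref{eq:kkt}, every $u$ with $u_j=0$ satisfies
$|\ip{z[\lambda]}{\bX u}|\le\lambda\|u\|_1$, while
$\ip{z[\lambda]}{\bX v[\lambda]}=\lambda\|v[\lambda]\|_1$. The same holds at
$\mu$. Therefore
\[
  \frac{\ip{z[\mu]}{\Delta}}{\mu}
  \;\le\;\|v[\lambda]\|_1-\|v[\mu]\|_1
  \;\le\;\frac{\ip{z[\lambda]}{\Delta}}{\lambda} .
\]
Multiplying by $\mu$ and subtracting $\ip{z[\lambda]}{\Delta}$ gives
\begin{equation}\label{eq:key}
  \|\Delta\|^2\le\frac{\mu-\lambda}{\lambda}\,\ip{z[\lambda]}{\Delta} .
\end{equation}
We estimate the inner product in two ways.

\emph{The bound $8/\lambda$.}
By Cauchy--Schwarz, \eqref{eq:key} gives
$\|\Delta\|\le|\mu-\lambda|\,\|z[\lambda]\|/\lambda$. Also
$\lambda\le4\|z[\lambda]\|$, because either $v[\lambda]=0$ and $z[\lambda]=y$,
or $\lambda=|\ip{\bX_i}{z[\lambda]}|$ for some $i$. So each of the two terms
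on the right of~\eqref{eq:triangle} is at most
$4|\mu-\lambda|\,\|z[\lambda]\|/\lambda$.

\emph{The bound $M^2$.}
By~\eqref{eq:coef} with $t=0$, we have
$|\ip{z[\lambda]}{\Delta}|\le\lambda\|c\|_1\le\lambda(M-1)\|\Delta\|/4$.
So~\eqref{eq:key} gives $4\|\Delta\|\le(M-1)|\mu-\lambda|$, and the right side
of~\eqref{eq:triangle} is at most $M|\mu-\lambda|$. This is at most
$M^2|\mu-\lambda|\,\|z[\lambda]\|$, because~\eqref{eq:coef} with $t=1$ gives
\[
  1=\|y\|\le\|z[\lambda]\|+4\|v[\lambda]\|_1\le M\|z[\lambda]\| . \qedhere
\]
\end{proof}

\section{Bounding $M_j$}\label{sec:dist}

\begin{proof}[Proof of Lemma~\ref{lem:dist}]
Fix $i\ne j$ and condition on all columns but $\bX_i$. The span that defines
$h_{ij}$ is then fixed and has dimension at most $d-1<n$, so some unit vector
$u$ is orthogonal to it. As $h_{ij}\ge|\ip{\bX_i}{u}|$,
inequality~\eqref{eq:ball} gives $\Pr[h_{ij}\le\epsilon]\le\epsilon/\tau$.
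Hence
\[
  \E\,h_{ij}^{-1/2}
  \le\int_0^\infty\min\Big\{1,\frac1{\tau t^2}\Big\}\,dt
  =\frac2{\sqrt\tau} .
\]
Since $\sqrt{M_j}\le1+2\sum_{i\ne j}h_{ij}^{-1/2}$ and $\tau\le1$, we get
$\E\sqrt{M_j}\le4d/\sqrt\tau$. By Jensen's inequality,
$\E\log M_j\le2\log\E\sqrt{M_j}\le\log(16d^2/\tau)$.
\end{proof}

\section{Counting the zeros}\label{sec:count}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
Condition on all columns but $\bX_j$. This fixes $M_j$, which we may assume to
be finite, as well as $L_j$ and the nonzero vectors $z^{(j)}[\lambda]$. For
$\eta>0$ let
\[
  A_\eta=\Big\{\lambda\in(0,4]:\
    |f_j(\lambda)|\le\eta\,L_j(\lambda)\,\big\|z^{(j)}[\lambda]\big\|\Big\} ,
\]
and write $|A_\eta|$ for its Lebesgue measure. By~\eqref{eq:ball} with
$t=\pm\lambda$, a given $\lambda$ belongs to $A_\eta$ with probability at most
$2\eta L_j(\lambda)/\tau$. Integrating over $\lambda$,
\[
  \E_{\bX_j}\frac{|A_\eta|}{\eta}
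  \le\frac2\tau\left(\int_0^{4/M_j^2}M_j^2\,d\lambda
     +\int_{4/M_j^2}^4\frac8\lambda\,d\lambda\right)
  =\frac{8+32\log M_j}{\tau} .
\]

Now suppose that $\cB$ holds, and take any finite set of zeros $\mu$ of $f_j$
in $(0,4]$. For small $\eta$, the intervals $[\mu-\eta,\mu]$ are disjoint and
lie in $(0,4]$. By Lemma~\ref{lem:lip} they are contained in $A_\eta$. Thus
\[
  N_j\mathbf 1_{\cB}\le\liminf_{m\to\infty}\;m\,|A_{1/m}| .
\]
Apply Fatou's lemma, and then average over the other columns.
\end{proof}

\section{Proof of Theorem~\ref{thm:exp}}\label{sec:proof}

Suppose that $\cB$ holds. Let $\mu$ be a kink, and take $j$ from
Lemma~\ref{lem:kink}. Since $w_j[\mu]=0$, we have $v^{(j)}[\mu]=w[\mu]$, and
so $f_j(\mu)=0$. Moreover, $\mu\le\|\bX_j\|\,\|r[\mu]\|\le4$. Hence
$|\cP|\le1+\sum_jN_j$ on $\cB$. Outside $\cB$ we use $|\cP|\le3^d$.

Put $\ell=\log(16d^2/\tau)$, and note that $\ell>5/2$ and $d/\tau\ge1$.
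Lemmas~\ref{lem:gauss}, \ref{lem:dist}, and~\ref{lem:count} give
\[
  \E|\cP|
  \;\le\;3^d\Pr[\neg\cB]+1+\sum_{j=1}^d\E[N_j\mathbf 1_{\cB}]
  \;\le\;2+\frac d\tau\,(8+32\ell)
  \;\le\;\frac{36\,d\,\ell}{\tau} .
\]
As $\tau=\sigma/\sqrt n$, this is the claim. \qed

\medskip

Theorem~\ref{thm:main} is now immediate. By Markov's inequality and
$\log x\le x/e$, with probability at least $1-\delta$,
\[
  |\cP|\;\le\;36\,\frac{d\sqrt n}{\delta\sigma}\,
    \log\frac{16\,d^2\sqrt n}{\sigma}
  \;\le\;212\,\frac{n\,d^3}{\delta\sigma^2}
  \;\le\;212\;n^{1.1}\Big(\frac{d}{\delta\sigma}\Big)^6 .
\]

\section{Conclusions}

The smoothed complexity of the Lasso path is controlled by a single inequality
for the residual, applied with one column deleted at a time. The only
properties of the noise that we used are the independence of the columns and
the two estimates of Lemma~\ref{lem:gauss}. So for $n\ge d$, the bound
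$\E|\cP|\le36\,(d/\tau)\log(16d^2/\tau)$ holds for any independent columns,
Gaussian or not, that satisfy those estimates with some $\tau\le1$.

We have not shown that the bound is tight. In particular, we do not know
whether the factor $\sqrt n/\sigma$ or the logarithm is necessary.

\end{document}
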